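\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hodge}{\mathbb E}
\newcommand{\mgn}{\overline M_{g,n}}
\newcommand{\Gt}{\mathsf G^3_{g,n}}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\ts}{\widetilde s}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Mod}{Mod}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Hodge integrals, Hurwitz numbers,\\ and trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\part{Overview}

\section{Introduction}

\subsection{Kontsevich's formula and the Hodge bundle}

The aim of this paper is to extend the combinatorial model for the intersection theory of $\mgn$ from the $\psi$ classes to all Hodge integrals. Let $n\ge1$ and $2g-2+n>0$. Let $\Gt$ be the set of trivalent maps of genus $g$ with $n$ numbered cells. For an edge $e$ between cells $i$ and $j$, put $\ts(e)=s_i+s_j$. Kontsevich's formula \cite{K}, \cite[Theorem 1]{OP} reads
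\begin{equation}\label{kon}
\sum_{k_1,\dots,k_n}\int_{\mgn}\prod_{i=1}^n\frac{(2k_i-1)!!}{s_i^{2k_i+1}}\,\psi_i^{k_i}
=\sum_{G\in\Gt}\frac{2^{2g-2+n}}{|\Aut G|}\prod_{e}\frac1{\ts(e)} .
\end{equation}

We show that an \emph{arbitrary} polynomial in the Chern classes $\lambda_1,\dots,\lambda_g$ of the Hodge bundle $\hodge$ can be inserted on the left, while the right side remains a sum over the \emph{same} trivalent maps (Theorem \ref{main}). Each map contributes a rational function of $s$, built from constants attached to its minors. The constants are integrals which do not depend on $g$ or $n$. Hodge classes of degree $j$ involve only minors with at most $2j+1$ edges.

Mumford's formula reduces Hodge integrals recursively to $\psi$ integrals \cite{Mu,FP}. Ribbon graph models have been found for special integrands by enlarging the set of graphs. The closest is Alexandrov's matrix model \cite{A} for triple Hodge integrals satisfying the Calabi--Yau condition. Its potential is not polynomial, so the valences are unbounded. Bertola and Korotkin \cite{BK} express $\lambda_1$ through $\psi$ classes, graphs with a $5$-valent vertex, and nodal graphs. Igusa \cite{I} and Mondello \cite{Mo} relate higher valences to $\kappa$ classes. Our formula has no restriction on the Hodge integrand and uses neither higher valences nor nodal graphs.

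The idea is to replace the Hodge metric of a curve by the Laplacian of a graph. Our differential forms are modelled on Brown's forms $\tr(X^{-1}dX)^{4k+1}$, where $X$ is the symmetric graph Laplacian \cite{Br}. Once the intersection form is added to $X$, the traces of degree $4k+3$ no longer vanish, and they carry the Chern character of $\hodge$. The main difficulty lies at the boundary of $\mgn$: the Hodge bundle varies along the unmarked components, which Kontsevich's compactification collapses.

\subsection{Hurwitz numbers}

Okounkov and Pandharipande \cite[Theorem 4]{OP} proved that the Laplace transform of the leading term of the Hurwitz number $H_{g,N\mu}$, as $N\to\infty$, is the right side of \eqref{kon}. They noted that the lower order terms appear hard to reach by their method \cite[Section 9.8]{OP}. Theorem \ref{hur} expresses every term as a sum over trivalent maps, and is therefore exact for each $N$. Our proof takes \eqref{kon} and the ELSV formula as inputs and does not use random trees.

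\subsection{Plan of the paper}

The results are stated in Section \ref{model}. Section \ref{forms} studies the differential forms. In Section \ref{layers}, Theorem \ref{main} is reduced to an integral formula. That formula is proved in Section \ref{curves}, using a Stokes theorem established in Section \ref{tame}.

\section{A combinatorial model for Hodge integrals}\label{model}

\subsection{Weights of ribbon graphs}

Let $\Gamma$ be a ribbon graph with edge set $E$. It may be disconnected and may have any valences. Let $Z=H_1(\Gamma,\R)\subset\R^E$, and let $I$ be the intersection form of the thickened surface. We identify bilinear forms on $Z$ with their Gram matrices. For odd $k$, define a $2k$-form on the cone of positive definite forms $Q$ on $Z$ by
\begin{equation}\label{chi}
\chi_k(Q)=\frac{k!}{(2k)!\,(2\pi i)^{k+1}}\int_{-\infty}^{\infty}
\tr\big[X^{-1}I\,(X^{-1}dQ)^{2k}\big]\,du,\qquad X=Q+uI .
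\end{equation}
Fix real parameters $t_1,t_3,t_5,\dots$. For $r\in\R^E_{>0}$, put
$$
Q_r(z)=\sum_e r_ez_e^2,\qquad
\Lambda_\Gamma(r)=\exp\sum_{k\ \mathrm{odd}}t_k\,\chi_k(Q_r).
$$
If $\Gamma$ has ordered edges $e_0,\dots,e_{2j}$, its \emph{weight} is
$$
w(\Gamma)=\int_{\R^E_{>0}/\R_{>0}}\Lambda_\Gamma ,
$$
with the orientation $\bigwedge_{a=1}^{2j}d\log(r_{e_a}/r_{e_0})$. The integral converges absolutely by Proposition \ref{split}. It is a homogeneous polynomial of degree $j$ in the $t_k$, where $\deg t_k=k$. A graph with one edge has weight $1$.

\subsection{Layerings}

For $S\subset E$, let $\Gamma|S$ be the spanning subgraph with edge set $S$. The contraction $\Gamma/S$ has one vertex for each boundary circle of $\Gamma|S$. The remaining edges are attached in the order in which they meet these circles.

A \emph{layering} of $G\in\Gt$ is an ordered partition $B=(B_1,\dots,B_m)$ of its edges into sets of odd size. Its minors are
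$$
G_a=(G|B_1\cup\dots\cup B_a)\big/(B_1\cup\dots\cup B_{a-1}).
$$
Let $c_{ef}$ be the number of corners at which $f$ follows $e$ along the counterclockwise boundary of a cell. Define a skew bracket on linear functions of the edge lengths $\ell_e$ by
$$
\{\ell_e,\ell_f\}=\tfrac12(c_{ef}-c_{fe}).
$$
Order the edges $e_0,\dots,e_{2j}$ of each layer, and list the functions $\ell_{e_a}-\ell_{e_0}$, $a\geq1$, layer by layer. Let $\Pf(B)$ be the Pfaffian of their matrix of brackets. The product $\Pf(B)\prod_aw(G_a)$ does not depend on the orders chosen. We write $\ts(S)=\sum_{e\in S}\ts(e)$.

\begin{tm}\label{main}
For $n\geq1$ and $2g-2+n>0$,
\begin{multline}\label{mainf}
\sum_{k_1,\dots,k_n}\int_{\mgn}\exp\Big(\sum_{k\ \mathrm{odd}}t_k\ch_k(\hodge)\Big)
\prod_{i=1}^n\frac{(2k_i-1)!!}{s_i^{2k_i+1}}\,\psi_i^{k_i}\\
=\sum_{G\in\Gt}\frac{2^{2g-2+n}}{|\Aut G|}\sum_{B}\Pf(B)
\prod_{a=1}^m\frac{w(G_a)}{\ts(B_a\cup\dots\cup B_m)} ,
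\end{multline}
where $B$ runs over the layerings of $G$.
\end{tm}

Since $\ch_k(\hodge)=0$ for even $k>0$ \cite{Mu}, the left side contains every Hodge integral. Hodge classes of degree $j$ correspond to layerings with $|E|-2j$ layers. At $t=0$, only the total orders of $E$ survive. Their sum is $\prod_e1/\ts(e)$, and we recover \eqref{kon}.

\subsection{Asymptotics of the Hurwitz numbers to all orders}

Let $\mu$ have $n$ parts. By the ELSV formula \cite{ELSV}, \cite[Theorem 2]{OP},
\begin{equation}\label{elsv}
\frac{|\Aut\mu|\,H_{g,N\mu}}{(2g-2+N|\mu|+n)!}\prod_{i=1}^n\frac{(N\mu_i)!}{(N\mu_i)^{N\mu_i}}
=\sum_{j=0}^gN^{3g-3+n-j}P_{g,j}(\mu),
\end{equation}
where $P_{g,j}(x)=(-1)^j\int_{\mgn}\lambda_j/\prod_i(1-x_i\psi_i)$.

\begin{tm}\label{hur}
Put $t_k=-(k-1)!$ and $s_i=\sqrt{2y_i}$. For every $j$, the Laplace transform
$$
\int_{\R^n_{>0}}e^{-y\cdot x}P_{g,j}(x)\prod_i\frac{dx_i}{\sqrt{2\pi x_i}}
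$$
of the $j$th term of \eqref{elsv} equals the part of the right side of \eqref{mainf} with $|E|-2j$ layers.
\end{tm}

This follows from Theorem \ref{main}, because
$$
c(\hodge^\vee)=\exp\Big(-\sum_{k\ \mathrm{odd}}(k-1)!\ch_k(\hodge)\Big),\qquad
\int_0^\infty\frac{e^{-yx}x^k\,dx}{\sqrt{2\pi x}}=\frac{(2k-1)!!}{(2y)^{k+1/2}} .
$$
The case $j=0$ is \cite[Theorem 4]{OP}.

\subsection{The first correction}

Let $\Theta$ be the trivalent map on the torus with one hexagonal cell. Let $\Theta^*$ be its dual, which has two triangular cells. In both cases, order the three edges counterclockwise along a cell.

\begin{pr}\label{three}
We have $w(\Theta)=t_1/4$ and $w(\Theta^*)=-t_1/4$. Ignoring isolated vertices, all other ribbon graphs with three edges have weight $0$.
\end{pr}

For $(g,n)=(1,1)$, the coefficient of $t_1$ on the right of \eqref{mainf} is $\frac26\cdot3\cdot\frac14\cdot\frac1{6s}=\frac1{24s}$, as required. For $(g,n)=(1,2)$, there are five unnumbered maps, whose cells have $(1,11)$, $(2,10)$, $(3,9)$, $(4,8)$ and $(6,6)$ sides. At $s_1=s_2=\frac12$, they contribute
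$$
\tfrac{40}{60}+\tfrac{14}{60}+\tfrac{10}{60}+\tfrac{8}{60}+\tfrac{8}{60}=\tfrac43 ,
$$
in agreement with $\int_{\overline M_{1,2}}\psi_1\lambda_1=\frac1{24}$. The weights with five or more edges are left as integrals. We do not claim that they are individually rational.

\part{Proof of the formula}

In genus $0$, we have $I=0$ and \eqref{mainf} is \eqref{kon}. We assume $g\geq1$ and $s_i>0$. The letters $C$ and $c$ denote positive constants.

\section{The forms $\chi_k$}\label{forms}

\subsection{Basic properties}

Definition \eqref{chi} applies to any real vector space $Z$ with a skew form $I$. Let $H$ be the quotient of $Z$ by the radical of $I$. We measure a tangent vector $\dot Q$ by the least number $\|\dot Q\|_Q$ for which $\pm\dot Q\le\|\dot Q\|_Q\,Q$.

\begin{lm}\label{basic}
The form $\chi_k$ is smooth, closed, invariant under $\Aut(Z,I)$, and bounded with respect to $\|\cdot\|_Q$. It descends to the quotient by scaling. If $Q'$ is a varying positive definite form on $H$, then $\chi_k(Q+aQ')\to\chi_k(Q')$ pointwise as $a\to\infty$.
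\end{lm}

\begin{proof}
Use a basis adapted to the radical. By the Schur complement formula, $X^{-1}$ extends smoothly to $u\in\R\mathbf P^1$. Since $X^{-1}IX^{-1}=-\partial_uX^{-1}$, so does the closed form
$$
\beta=\tr(X^{-1}dX)^{2k+1},\qquad dX=dQ+I\,du .
$$
The form $\chi_k$ is a constant multiple of its integral over $\R\mathbf P^1$, hence smooth and closed. Invariance is clear. The contraction of $\beta$ with the field which scales $(Q,u)$ is a multiple of $\tr(X^{-1}dX)^{2k}=0$. Therefore $\beta$ and $\chi_k$ descend.

Diagonalize $Q^{-1}I$ in a $Q$-unitary basis, with eigenvalues $i\varkappa$. Each term of the trace in \eqref{chi} contains one factor $i\varkappa(1+iu\varkappa)^{-2}$, entries of $Q^{-1}dQ$, and factors of modulus at most $1$. Boundedness follows from $\int|\varkappa|(1+u^2\varkappa^2)^{-1}du\le\pi$.

Finally, scaling the radical by $a^{1/2}$ is an automorphism of $(Z,I)$. It carries $a^{-1}Q+Q'$ to a form which tends, together with its differential, to $Q|_{\rm rad}\oplus Q'$. The first summand does not contribute to \eqref{chi}.
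\end{proof}

The Siegel space of $H$ consists of the complex structures $J$ for which $Q=IJ$ is symmetric and positive definite. It carries the complex vector bundle $V=(H,J)$, whose pull-back under the period map is $\hodge^\vee$. Put $\theta=Q^{-1}dQ=-J\,dJ$. Then $\theta$ anticommutes with $J$. The connection $\nabla=d+\theta/2$ preserves $J$ and has curvature $-\theta^2/4$.

\begin{lm}\label{siegel}
On the Siegel space, $\chi_k=-\ch_k(V,\nabla)$.
\end{lm}

\begin{proof}
We have $X^{-1}=(1+u^2)^{-1}(1+uJ)Q^{-1}$. Thus $X^{-1}I=(u-J)/(1+u^2)$ and $(X^{-1}dQ)^2=\theta^2/(1+u^2)$. Using $\tr\theta^{2k}=0$ and $\int(1+u^2)^{-k-1}du=\pi4^{-k}\binom{2k}k$, we find
$$
\chi_k=\frac{(-1)^{(k-1)/2}}{2\,k!\,(8\pi)^k}\tr(J\theta^{2k})
=-\frac1{2\,k!}\tr\Big(-\frac{J\theta^2}{8\pi}\Big)^k .
$$
The last expression is $-\ch_k(V,\nabla)$, written with the real trace.
\end{proof}

\subsection{Factorization over minors}

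Return to a ribbon graph $\Gamma$. For $u>0$, the form $\beta$ of $X=Q_r+uI$ depends only on $y_e=\log(r_e/u)$. Write $\beta=\sum_{|T|=2k+1}\beta_T(y)\,dy_T$, where $T\subset E$.

\begin{lm}\label{decay}
We have $|\beta_T(y)|\le Ce^{-c|y_e|}$ for every $e\in T$. If $E=E_-\sqcup E_0\sqcup E_+$, and $y$ tends to $\pm\infty$ on $E_\pm$ while fixed on $E_0\supset T$, then $\beta_T$ tends to the corresponding coefficient for $(\Gamma|E_-\cup E_0)/E_-$.
\end{lm}

\begin{proof}
Consider the $|E|$-dimensional space
$$
L=\{(z,z^*)\in Z\oplus\R^E:\ z'\cdot z^*=I(z',z)\text{ for all }z'\in Z\},
$$
on which $z\cdot z^*=0$. It has a local description. A cycle $z$ determines a function $\varphi$ on the corners of $\Gamma$, up to a constant at each vertex, by the following rule: at both ends of $e$, the value on the left of $e$ minus the value on the right is $z_e$. Let $z^*_e$ be the increment of $\varphi$ along either side of $e$. Following $\varphi$ around a closed path $z'$ pushed to its left gives $z'\cdot z^*=I(z',z)$. All elements of $L$ arise in this way. The condition $z_e=0$ merges corners across $e$, as deletion does. The condition $z_e^*=0$ merges corners along $e$, as contraction does.

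Let $L_y$ be the image of $L$ under $(z,z^*)\mapsto(e^{y/2}z,e^{-y/2}z^*)$. Every maximal isotropic subspace of $\R^E\oplus\R^E$ has the form $\{(Mx,x-Mx)\}$, where $\|M\|\le1$, and $M$ is a Lipschitz function of the subspace. For $L_y$, we have $M=e^{y/2}\iota\,(Q_{e^y}+I)^{-1}\iota^te^{y/2}$, where $\iota:Z\to\R^E$ is the inclusion. Hence
\begin{equation}\label{cyc}
\beta=\sum M_{e_0e_1}M_{e_1e_2}\cdots M_{e_{2k}e_0}\,dy_{e_0}\wedge\dots\wedge dy_{e_{2k}} .
\end{equation}

Suppose $|y|\le\rho$ on $E_0$ and $\pm y\ge\rho+\delta$ on $E_\pm$. Call the coordinates $z|_{E_+}$, $z^*|_{E_-}$ high, those over $E_0$ middle, and the others low. The leading parts of the vectors of $L$ span a space $L^{\rm gr}=L^{\rm hi}\oplus L^{\rm mid}\oplus L^{\rm lo}$. It is a limit of rescalings of $L$, so it is maximal isotropic. By the local description, $L^{\rm mid}$ is the space $L$ of the minor.

Fix a linear lift $L^{\rm gr}\to L$ which adds only lower parts. After rescaling by $y$, it differs from the identity by $O(e^{-\delta/2})$. Therefore $M=M^{\rm gr}+O(e^{-\delta/2})$, where $M^{\rm gr}$ belongs to $L^{\rm gr}_y$. The matrix $M^{\rm gr}$ is block diagonal for $E_0$ and $E_-\cup E_+$, and its first block is the matrix of the minor. This proves the second assertion.

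The spaces $L_y^{\rm hi}$ and $L_y^{\rm lo}$ are orthogonal complements in $\R^{E_-\cup E_+}$. If $\Pi$ is the orthogonal projection onto the first, then $M^{\rm gr}_{ef}=\pm\Pi_{ef}$ for $e\in E_\pm$ and $f\neq e$ in the second block. A cyclic product of these entries is unchanged by reversal. Reversal of $2k+1$ differentials gives the sign $(-1)^k=-1$. So the second block contributes zero to \eqref{cyc}. Given $e$, we can choose $\rho$ and $\delta\ge|y_e|/|E|$ with $e\notin E_0$. This proves the first assertion.
\end{proof}

\begin{pr}\label{split}
On the chamber $r_1\le r_2\le\cdots$, put $x_j=\log(r_{j+1}/r_j)$ and write $\Lambda_\Gamma=\sum_Ja_J(x)\,dx_J$. Then
$$|a_J(x)|\le C\exp\Big(-c\sum_{j\in J}x_j\Big).$$
Cut $E$ into consecutive blocks, with minors $\Gamma_1,\dots,\Gamma_m$. If the gaps between the blocks tend to infinity and the other gaps are fixed, then $\Lambda_\Gamma\to\Lambda_{\Gamma_1}\wedge\dots\wedge\Lambda_{\Gamma_m}$.
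\end{pr}

\begin{proof}
By transposition, the integrand of \eqref{chi} is even in $u$. With $h=\log r$ and $\mathbf 1=(1,\dots,1)$, we get
\begin{equation}\label{diag}
\chi_k(Q_r)=-\frac{2\,k!}{(2k+1)!\,(2\pi i)^{k+1}}
\sum_T\Big(\int_\R\beta_T(h+a\mathbf 1)\,da\Big)\,\iota_{\mathbf 1}dh_T .
\end{equation}
By Lemma \ref{decay}, the integral decays exponentially in $\max_Th-\min_Th$. The form $\iota_{\mathbf1}dh_T$ involves only the gaps between these extremes. This gives the bound for $\chi_k$, and the bound is preserved by wedge products. In the limit, only sets $T$ inside one block survive. Dominated convergence shows that $\chi_k$ tends to the sum of the forms $\chi_k$ of the minors.
\end{proof}

\subsection{Proof of Proposition \ref{three}}

If $\dim Z=3$, all the edges are loops, and inversion of $X=\operatorname{diag}(r)+I$ gives
$$
\beta=-6\,I_{12}I_{23}I_{31}\,(\det X)^{-2}\,dr_1\wedge dr_2\wedge dr_3 .
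$$
This vanishes unless the loops cross pairwise, that is, unless $\Gamma=\Theta^*$. In that case $I_{12}=I_{23}=I_{31}=1$, and \eqref{diag} yields
$$
\int\chi_1=-\frac1{2\pi^2}\int_{\R^3_{>0}}\frac{dr}{(r_1r_2r_3+r_1+r_2+r_3)^2}
=-\frac1{2\pi^2}\int_0^\infty\frac{2\log r}{r^2-1}\,dr=-\frac14 .
$$
Otherwise, we may assume $\dim Z=2$ and $I\ne0$. Unless $\Gamma=\Theta$, the form $Q_r$ is diagonal in a fixed basis. It then has one parameter modulo scaling, so $\chi_1=0$. For $\Theta$, the class of $Q_r$ is the point
$$
x+iy=\frac{r_2+i\sqrt{r_1r_2+r_2r_3+r_3r_1}}{r_1+r_2}
$$
of the upper half plane. It covers the ideal triangle $0,1,\infty$ once, with positive orientation. By Lemma \ref{siegel}, $\chi_1=dx\wedge dy/(4\pi y^2)$, and the integral is $1/4$. \qed

\section{From integrals to layerings}\label{layers}

\subsection{Kontsevich's forms}

Give the edges of $G\in\Gt$ lengths $\ell_e$. Let $p_i$ be the perimeter of the $i$th cell, and let $l_1,l_2,\dots$ be its side lengths, in counterclockwise order, divided by $p_i$. Put
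$$
\omega_i=\sum_{a<a'}dl_a\wedge dl_{a'},\qquad
\Omega=\frac12\sum_ip_i^2\omega_i,\qquad dp=dp_1\wedge\dots\wedge dp_n ,
$$
and $D=3g-3+n$. By \cite[Appendix C]{K},
\begin{equation}\label{vol}
\frac{\Omega^D}{D!}\wedge dp=\pm2^{2g-2+n}\bigwedge_ed\ell_e .
\end{equation}
We orient $\R^E_{>0}$ by the left side. The inverse Laplace transform of \eqref{kon} is then
\begin{equation}\label{kvol}
\sum_G\frac1{|\Aut G|}\int_{p(\ell)=p}e^\Omega=\int_{\mgn}e^{\sum p_i^2\psi_i/2}
\quad\text{for almost all }p .
\end{equation}

We recall two further facts from \cite{K}, with their verification. The field $\xi_e=\sum_f\{\ell_e,\ell_f\}\partial/\partial\ell_f$ preserves the perimeters. It is half the sum of four moves, each lengthening one side of a cell and shortening another. Two take place around the sides of $e$, and two at the corners opposite to its ends. The contraction of $\omega_i$ with $\partial_{a+1}-\partial_a$ is $-dl_a-dl_{a+1}$. Adding up the moves gives $\iota_{\xi_e}\Omega=-d\ell_e$ on the fibers of $p$. Hence, for linear functions $f_a$,
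\begin{equation}\label{pf}
df_1\wedge\dots\wedge df_{2j}\wedge\frac{\Omega^{D-j}}{(D-j)!}\wedge dp
=\Pf\big(\{f_a,f_{a'}\}\big)\,\frac{\Omega^D}{D!}\wedge dp .
\end{equation}

Second, if $e$ is not a loop, the wall $\ell_e=0$ is shared with the flipped map. The two forms $\Omega$ agree on the wall. The two fields $\xi_e$ are opposite, and they are nonzero since $g\geq1$. On both sides, $\iota_{\xi_e}(\Omega^D\wedge dp)=-D\,d\ell_e\wedge\Omega^{D-1}\wedge dp$. So the two sides induce opposite orientations on the wall.

\begin{tm}\label{integral}
For every $b\ge1$, the left side of \eqref{mainf} equals
\begin{equation}\label{intf}
\sum_{G\in\Gt}\frac1{|\Aut G|}\int_{\R^E_{>0}}\Lambda_G(\ell^b)\wedge e^{\Omega-s\cdot p}\wedge dp ,
\qquad \ell^b=(\ell_e^b)_{e\in E}.
\end{equation}
\end{tm}

\subsection{Theorem \ref{integral} implies Theorem \ref{main}}\label{limit}

On the chamber $\ell_1<\dots<\ell_{|E|}$, use the coordinates $x_j=\log(\ell_{j+1}/\ell_j)$ and $\ell_{|E|}$. Then $\Lambda_G(\ell^b)=\sum_Jb^{|J|}a_J(bx)\,dx_J$. The form $e^\Omega\wedge dp$ has constant coefficients in the $\ell_e$, and $|\partial\ell/\partial x_j|\le C\ell_{|E|}e^{-x_j}$. So the coefficient of $e^{\Omega-s\cdot p}\wedge dp$ complementary to $dx_J$ is bounded by
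$$C\exp\Big(-c\,\ell_{|E|}-\sum_{j\notin J}x_j\Big).$$
Together with Proposition \ref{split}, this proves that \eqref{intf} converges absolutely.

In the term $J$, replace $x_j$ by $x_j/b$ for $j\in J$, and let $b\to\infty$. The same bounds justify dominated convergence. The gaps outside $J$ cut $E$ into blocks $B_1,\dots,B_m$. The limit is the product of two integrals. The first is the integral of $\bigwedge_a\Lambda_{G_a}$ over a chamber. The second is the integral of $e^{\Omega-s\cdot p}\wedge dp$ over the cone on which $\ell$ takes constant values $0<L_1<\dots<L_m$ on the blocks.

Sum over the orders inside the blocks. The first factor becomes $\prod_aw(G_a)$ if all blocks are odd, and vanishes otherwise. The cone is cooriented by the functions $\ell_{e_a}-\ell_{e_0}$. By \eqref{vol} and \eqref{pf}, the second factor is
$$
2^{2g-2+n}\Pf(B)\int_{0<L_1<\dots<L_m}e^{-\sum_a\ts(B_a)L_a}\,dL
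=\frac{2^{2g-2+n}\Pf(B)}{\prod_a\ts(B_a\cup\dots\cup B_m)} .
$$
This gives \eqref{mainf}. It remains to prove Theorem \ref{integral}.

\section{Tame forms}\label{tame}

\subsection{Definitions}

Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points. Let $\Sigma^\circ$ be their complement, and let $\Mod$ be the pure mapping class group. Let $\Sp$ be the space of isotopy classes of metric maps on $\Sigma$ with valences at least $3$, with the $i$th marked point in the $i$th cell, and with $\sum p_i=1$. It is a union of open simplices, glued by contracting forests of length zero. The group $\Mod$ acts with finite stabilizers. Throughout $\Sp$, we have $Z=H_1(\Sigma^\circ,\R)$ and $H=H_1(\Sigma,\R)$.

Fix $b\geq1$ and put $r=\ell^b$. Fix a compact convex body $K$ in the open simplex of perimeters. From now on, we work over $K$. All our forms are locally pull-backs of smooth forms by Lipschitz maps, so Stokes' formula applies to them. An invariant form is integrated over $\Sp/\Mod$, with the weights $1/|\Aut G|$.

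On the simplex of a trivalent map $G$, use the Euclidean coordinates $h=\log r\in\R^E/\R\mathbf1$. Let $\delta$ be the largest gap between consecutive values $h_e$, and let $S$ be the set of edges below this gap. Then $\delta$ is comparable to $|h|$. A loop of $G$ bounds a cell, so $S$ contains no loop when $\delta$ is large. Some vertex meets both $S$ and its complement. We may therefore define a vector field $v$, for large $\delta$, as follows.
\begin{enumerate}
\item[(a)] If some $e\in S$ has an endpoint which meets no other edge of $S$, take $v=\partial/\partial h_e$.
\item[(b)] Otherwise, choose a vertex which meets exactly two edges $e,e'\in S$, and take
$$v=\frac1{r_e+r_{e'}}\Big(r_{e'}\frac\partial{\partial h_e}-r_e\frac\partial{\partial h_{e'}}\Big).$$
This field preserves $r_e+r_{e'}$.
\end{enumerate}
The length of $v$ is bounded above and below. A form $\xi$ is \emph{tame} if, almost everywhere on each top simplex,
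$$
|\xi|\le C(1+\delta)^C,\qquad|\iota_v\xi|\le Ce^{-c\delta}.
$$
The definition also applies to forms with values in a normed bundle. Products of tame forms are tame. Tame forms of top degree decay exponentially and are integrable.

\subsection{Examples and Stokes' formula}

Write $r(A)=\sum_{e\in A}r_e$. The definition of $v$ implies:
\begin{equation}\label{sums}
\begin{aligned}
&v\log r(A)=O(e^{-\delta})&&\text{if }A\not\subset S,\\
&v\log r(A)=0&&\text{if $A\subset S$ is a cycle.}
\end{aligned}
\end{equation}
Put $\sigma=\log\big(r(E)/\min_Ar(A)\big)$, where $A$ runs over the cycles of $G$. Then $0\le\sigma\le C(1+\delta)$, and $d\sigma$ is tame by \eqref{sums}. If $S$ contains a cycle, then $\sigma\ge\delta-C$. Since $\ell_e\le e^{-\delta/b}$ on $S$, the forms $dl_a$, $\omega_i$, and all smooth forms pulled back from $K$ are tame.

\begin{lm}\label{qtame}
Let $Q=Q_r/r(E)$. Then $dQ$ is tame for the norm $\|\cdot\|_Q$.
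\end{lm}

\begin{proof}
Boundedness is clear. For $e\in S$ and $f\notin S$, we have $r_ez_f^2\le e^{-\delta}Q_r(z)$. In case (a), $vQ_r=r_ez_e^2$, and $z_e$ is a signed sum of two such $z_f$. In case (b), $|z_e^2-z_{e'}^2|\le|z_f|(|z_e|+|z_{e'}|)$, where $f$ is the third edge at the vertex. Therefore $|vQ_r|\le2e^{-\delta/2}Q_r$. The factor $r(E)$ is covered by \eqref{sums}.
\end{proof}

\begin{lm}\label{stokes}
Let $\xi$ be an invariant form of degree $\dim\Sp-1$, supported over the interior of $K$. If $\xi$ and $d\xi$ are tame, then $\int d\xi=0$.
\end{lm}

\begin{proof}
Let $\zeta$ be a smooth, compactly supported function equal to $1$ near $0$. The form $\zeta(\epsilon\sigma)\xi$ has compact support modulo $\Mod$. The walls cancel in pairs, so its differential has integral zero. The form $d\sigma\wedge\xi$ is tame, hence integrable. Now let $\epsilon\to0$.
\end{proof}

For closed invariant tame forms, we write $\xi\sim\xi'$ if $\xi-\xi'$ is the differential of an invariant tame form. This relation respects products.

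\section{From maps to stable curves}\label{curves}

\subsection{Overview}

We construct a map from $\Sp$ to $\mgn$ which is almost constant along $v$. We then compare $\omega_i$ and $\chi_k$ with pull-backs of smooth forms. The degree of the map is determined at the end by \eqref{kvol}.

We use the following standard facts. The augmented Teichm\"uller space $\Tb$ of marked stable curves is a complete CAT(0) space in the Weil--Petersson metric. The group $\Mod$ acts by isometries with quotient $\mgn$. A neighborhood of a point, divided by the Dehn twists at its nodes, is a smooth chart of the stack $\mgn$. Smooth functions on such a chart are locally Lipschitz on $\Tb$. For all of this, see \cite{Ma,W}. Finally, the barycenter of a probability measure on a complete CAT(0) space is $1$-Lipschitz for the Wasserstein distance \cite{St}.

\subsection{Construction of the map}

We record the successive scales of a metric map, an idea which goes back to \cite{Lo}. Fix a large $u_0$, and let $x\in\Sp$ and $u\in[u_0,u_0+1]$. Let $\Gamma_0$ be the graph of $x$, with edge sizes $r_e$.

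Given a nonempty graph $\Gamma_j$, sort the logarithms of its edge sizes. The edges above the highest gap exceeding $u$ are \emph{long}. If there is no such gap, all edges are long. Delete the long edges, prune all trees, and discard the components which are points or circles. Then erase the bivalent vertices, adding the sizes of the merged edges. The result is $\Gamma_{j+1}$.

Let $\Sigma_j\subset\Sigma^\circ$ be a regular neighborhood of $\Gamma_j$, and let $A_j$ be the system of arcs in $\Sigma_j$ transverse to the long edges. The \emph{type} $T(x,u)$ is the sequence of isotopy classes of the pairs $(\Sigma_j,A_j)$. Only finitely many types occur on each simplex. We take $u_0$ so large that, over $K$, every cell of $\Gamma_0$ has a long side.

The pieces of $\Sigma_j\setminus A_j$ are disks, annuli, and the components of $\Sigma_{j+1}$. The stabilizer of a type $T$ has a subgroup of finite index which fixes all the oriented arcs. Cutting along the arcs, one level at a time, shows that this subgroup consists of products of Dehn twists along a fixed multicurve disjoint from $A_0$. The stabilizer thus has a finite orbit in $\Tb$, and fixes its barycenter. We can therefore choose points $y_T\in\Tb$ equivariantly. Let $m_T(x)$ be the measure of $\{u:T(x,u)=T\}$, and define
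$$
f(x)=\text{the barycenter of the points $y_T$ with masses }m_T(x).
$$

\begin{pr}\label{map}
The functions $m_T$ are locally Lipschitz, and the forms $dm_T$ are tame. The map $f$ is equivariant, has relatively compact image on each simplex, and pulls smooth forms on $\mgn$ back to tame forms.
\end{pr}

\begin{proof}
On a simplex, the type is determined by comparing $u$ with finitely many numbers $\log(r(A)/r(A'))$. Hence $m_T$ is Lipschitz in $h$.

Near a face where a forest $F$ shrinks, every $\Gamma_j$ has an edge not contained in $F$. The edges contained in $F$ lie below a gap exceeding $u$, so they are never long. The remaining comparisons involve sums bounded away from zero, and the construction commutes with contracting $F$. So $m_T$ is locally Lipschitz across the face.

Now move along $v$, with $\delta$ large. As long as $\Gamma_j\not\subset S$, its long edges are determined by comparing the edges not contained in $S$. These thresholds move with speed $O(e^{-\delta})$ by \eqref{sums}. Once $\Gamma_j\subset S$, its edge sizes are constant along $v$. Indeed, in case (a), $e$ has been pruned. In case (b), $e$ and $e'$ are both absent or lie in the same edge. Thus $dm_T(v)=O(e^{-\delta})$. The assertions about $f$ follow from the Lipschitz property of barycenters.
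\end{proof}

\subsection{Cotangent lines}

\begin{pr}\label{psi}
We have $\omega_i\sim f^*\widehat\psi_i$ for a smooth form $\widehat\psi_i$ on $\mgn$ representing $\psi_i$.
\end{pr}

\begin{proof}
Let $P_x$ be the boundary of the $i$th cell, scaled to length $1$. Let $\vartheta_a$ be the counterclockwise distance from the midpoint of its $a$th side. Then $\gamma=\sum_al_a\,d\vartheta_a$ is a connection on the circle bundle $P$, and $d\gamma=\omega_i$. Let $P'_y$ be the circle of tangent directions at the $i$th marked point of $y\in\Tb$. Choose a smooth connection $\gamma'$ on $P'$ over $\mgn$, with fiber integral $1$. Then $\widehat\psi_i=d\gamma'$ represents $\psi_i$.

Fix a lift of the $i$th puncture to the universal cover of $\Sigma^\circ$. It unrolls the two circles to lines $\widetilde P_x$ and $\widetilde P'_y$. A type $T$ also determines a line $\widetilde P_T$, on which the ends of the lifted arcs $A_0$ are equally spaced. A mapping class lifts uniquely up to a deck transformation which shifts all three lines by $1$. So $\Mod$ acts on the affine lines of oriented isometries between them.

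If $T$ occurs at $x$, the ends of the arcs correspond to the midpoints of the long sides. Identify $\widetilde P_x$ with $\widetilde P_T$ so that the mean displacement of these points is zero. This identification depends linearly on the $l_a$.

A mapping class which fixes $T$ and $y$ acts on the isometries $\widetilde P_T\to\widetilde P'_y$ by a translation. Some power of it is a product of twists along nodes of $y$ disjoint from $A_0$, and acts trivially. Hence the translation is zero. By a partition of unity, we can choose isometries $\Phi_T(y):\widetilde P_T\to\widetilde P'_y$, equivariantly and smoothly in $y$.

The average $\Phi=\sum_Tm_T\Phi_T(f)$ induces an equivariant isomorphism $P\to f^*P'$. On each simplex, the invariant form $\Phi^*\gamma'-\gamma$ is a combination of $dm_T$, $dl_a$ and $df$ with bounded coefficients. It is therefore tame.
\end{proof}

\subsection{The Hodge bundle}

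\begin{pr}\label{hodge}
There is an equivariant, locally Lipschitz map $\tau$ from $\Sp$ to the Siegel space, with associated form $Q^\tau$, such that:
\begin{enumerate}
\item[(i)] $dQ^\tau$ is tame for $\|\cdot\|_{Q^\tau}$, and $Q^\tau\le e^{C(1+\delta)}Q$ on $Z$;
\item[(ii)] $\chi_k(Q^\tau)\sim f^*\widehat{\ch}_k$ for a smooth form $\widehat{\ch}_k$ on $\mgn$ representing $\ch_k(\hodge)$.
\end{enumerate}
\end{pr}

\begin{proof}
\emph{Regularized periods.} Cover $\mgn$ by finitely many small charts. Let $U_\nu\subset\Tb$ be the components of their preimages, and let $\mathcal N_\nu$ be the set of nodes at the center of $U_\nu$. By the collar lemma, we may assume that $\mathcal N_\nu\cup\mathcal N_{\nu'}$ is a multicurve whenever $U_\nu$ meets $U_{\nu'}$. Choose an equivariant smooth partition of unity $\rho_\nu$. Choose also equivariant smooth functions $0\le\rho'_\nu\le1$, supported in $U_\nu$ and equal to $1$ on the support of $\rho_\nu$.

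A real symplectic basis $\mathsf a_i,\mathsf b_i$ of $H$ is \emph{adapted} near $y$ if the span of the $\mathsf a_i$ contains $\mathcal N_\nu$ for all $U_\nu\ni y$. We then view the curves $\alpha\in\mathcal N_\nu$ as vectors in $\R^g$. A point of the Siegel space is a period matrix $\tau$ with imaginary part $Y>0$. The $\mathsf a_i$ form a frame of $V$, in which the metric is $Y^{-1}$.

Adding a complex combination of the $\alpha\alpha^t$ to $\tau$ is the action of a product of commuting complex transvections. These fix every adapted $\mathsf a_i$. So this operation, and the resulting identification of the fibers of $V$, do not depend on the adapted basis.

We use the classical description of degenerating periods \cite[Chapter III]{Fay}, \cite{Sch}. The $\mathsf a_i$ frame $\hodge^\vee$ also at nodal curves. If $q_\alpha$ are the plumbing parameters on $U_\nu$, then the period matrix minus $\sum_{\alpha\in\mathcal N_\nu}\frac{\log q_\alpha}{2\pi i}\alpha\alpha^t$ extends holomorphically over the chart. At the center, its imaginary part is positive definite on the annihilator of $\mathcal N_\nu$. Add a large multiple of $i\sum\alpha\alpha^t$. For a small chart, we obtain a holomorphic map to the Siegel space which differs from the period map by a combination of the $\alpha\alpha^t$, $\alpha\in\mathcal N_\nu$. Call any such map a \emph{regularized period}.

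Let $R$ run over the isotopy classes of maps with one vertex. Each has a finite stabilizer. By averaging, we can choose regularized periods $\tau_{R,\nu}$ on $U_\nu$ equivariantly in $(R,\nu)$. For $x\in\Sp$, choose a random spanning tree with probability proportional to the product of the $r_e$ outside it. Let $\phi_R(x)$ be the probability that contracting the tree gives $R$. The $\phi_R$ form a locally Lipschitz partition of unity on $\Sp$, with bounded derivatives in $h$. Define
\begin{equation}\label{tau}
\tau=\sum_{R,\nu}\phi_R\,\rho_\nu\,\tau_{R,\nu}
+i\sum_\nu\big(e^{\sigma\rho'_\nu}-1\big)\sum_{\alpha\in\mathcal N_\nu}\alpha\alpha^t ,
\end{equation}
where functions on $\Tb$ are evaluated at $f(x)$. By the remarks above, $\tau$ is well defined and equivariant. The frames $\mathsf a_i$ give an equivariant isomorphism $\tau^*V\cong f^*\hodge^\vee$; at nodal curves, independence of the basis follows by continuity.

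\emph{Proof of (i).} The image of a simplex under $f$ is covered by finitely many small neighborhoods with adapted bases. On each of them, \eqref{tau} is a finite sum, $\operatorname{Re}\tau$ is bounded, and
\begin{equation}\label{Y}
c\Big(1+\sum_{\nu}\sum_{\alpha\in\mathcal N_\nu}e^{\sigma\rho'_\nu}\alpha\alpha^t\Big)\le Y\le Ce^\sigma .
\end{equation}
In a fixed basis of $Z$, we get $Q^\tau\le Ce^\sigma$, while $Q\ge ce^{-|E|\delta}$. This gives the inequality in (i).

The norms $\|dQ^\tau\|_{Q^\tau}$ and $\|Y^{-1/2}d\tau\,Y^{-1/2}\|$ are comparable, since both are invariant under the symplectic group. By \eqref{Y} and Proposition \ref{map}, all terms of $d\tau$ are tame in this norm, except possibly the terms $\rho_\nu\sum_R\tau_{R,\nu}\,d\phi_R$. Since $\sum_Rd\phi_R=0$, such a term is a combination of the $\alpha\alpha^t$ with $\alpha\in\mathcal N_\nu$. Where it is nonzero, $\rho'_\nu=1$. Its norm is therefore at most $Ce^{-\sigma}\sum_R|d\phi_R|$.

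If $S$ contains a cycle, then $e^{-\sigma}\le Ce^{-\delta}$, and we are done. If $S$ is a forest, we are in case (a). Then $\sum_R|d\phi_R(v)|$ is at most twice the probability that $e$ is outside the random tree. This probability is $O(e^{-\delta})$, because $e$ can be exchanged for an edge of the tree which is not in $S$.

\emph{Proof of (ii).} Choose a smooth connection $\nabla'$ on $\hodge^\vee$ over $\mgn$ for which every $\alpha\in\mathcal N_\nu$ is parallel near the support of $\rho'_\nu$. Locally, we may declare an adapted frame to be parallel. The condition is convex, so the local choices can be patched. Similar connections appear in \cite{GP}. Put $\widehat{\ch}_k=-\ch_k(\hodge^\vee,\nabla')$.

We measure endomorphisms of $\tau^*V$ in the metric $Y^{-1}$. The connection matrix of $\nabla$ in the frame $\mathsf a_i$ agrees with $\theta/2$ on the real span of the frame. This span is orthogonal to its image under $J$. By (i), the connection matrix and the curvature of $\tau^*\nabla$ are therefore tame.

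The connection matrix and the curvature of $f^*\nabla'$ are tame in the Euclidean norm. They annihilate the complex span $W$ of the curves $\alpha\in\mathcal N_\nu$ with $\rho'_\nu>0$. Since $Y\geq c$, and $Y$ is bounded on the annihilator of $W$, we have
$$
c\operatorname{dist}(z,W)\le|z|_{Y^{-1}}\le C|z|,\qquad z\in\C^g .
$$
So they are tame in the metric $Y^{-1}$ as well.

Thus the difference $\varpi$ of the two connections and their curvatures $F_0,F_1$ are tame. The transgression form for $\ch_k$ is a constant multiple of
$$
\int_0^1\tr\Big[\varpi\wedge\big((1-a)F_0+aF_1-a(1-a)\varpi^2\big)^{k-1}\Big]\,da .
$$
It is invariant and tame. Lemma \ref{siegel} now gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{integral}}

Consider the forms $Q_a=Q+aQ^\tau$ on $Z$, for $a\ge0$. By Lemma \ref{qtame} and Proposition \ref{hodge}(i), the differential of $Q_a$ along $\Sp$ is tame, uniformly in $a$. With $\Delta=e^{C(1+\delta)}$, we also have
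$$
\int_0^a\|\partial_aQ_a\|_{Q_a}\,da\le\log(1+a\Delta).
$$
For fixed $a$, this is $O(1+\delta)$. Since $\chi_k$ is closed and bounded, the homotopy formula gives $\chi_k(Q)\sim\chi_k(Q_a)$.

Let $\mathcal P$ be a monomial of total form degree $2D$ in the $\chi_k$ and $\omega_i$. Let $\eta$ be a smooth form of top degree, compactly supported in the interior of $K$. By Lemma \ref{stokes}, the integral $\int\mathcal P(\chi(Q_a),\omega)\wedge\eta$ does not depend on $a$. Let $a\to\infty$, using Lemma \ref{basic} and dominated convergence. Then apply Propositions \ref{psi} and \ref{hodge}(ii). We obtain
\begin{equation}\label{comp}
\int\mathcal P(\chi(Q),\omega)\wedge\eta
=\int\mathcal P(\chi(Q^\tau),\omega)\wedge\eta
=\int f^*\mathcal P(\widehat{\ch},\widehat\psi)\wedge\eta .
\end{equation}

Let $\xi$ be a smooth form of top degree on $\mgn$. By Lemma \ref{stokes}, $\int f^*\xi\wedge\eta$ vanishes if $\xi$ is exact, or if $\eta$ has a compactly supported primitive. Since $\mgn$ and the interior of $K$ are connected, there is a constant $\deg f$ such that
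$$
\int f^*\xi\wedge\eta=\deg f\int_{\mgn}\xi\int_K\eta .
$$
Apply \eqref{comp} to the monomials $\prod\omega_i^{k_i}$, with $\eta$ multiplied by $\prod(p_i^2/2)^{k_i}/k_i!$, and sum. Comparison with \eqref{kvol}, whose two sides are positive, gives $\deg f=1$.

As $K$ and $\eta$ are arbitrary, and $\chi_k$ and $\omega_i$ are invariant under scaling, we conclude that
$$
\sum_G\frac1{|\Aut G|}\int_{p(\ell)=p}\Lambda_G(\ell^b)\wedge e^\Omega
=\int_{\mgn}\exp\Big(\sum_kt_k\ch_k(\hodge)+\frac12\sum_ip_i^2\psi_i\Big)
$$
for almost all $p\in\R^n_{>0}$. Multiply by $e^{-s\cdot p}$ and integrate. Absolute convergence was shown in Section \ref{limit}, and
$$
\int_0^\infty e^{-sp}\,\frac{(p^2/2)^k}{k!}\,dp=\frac{(2k-1)!!}{s^{2k+1}} .
$$
This proves Theorem \ref{integral}, and with it Theorems \ref{main} and \ref{hur}. \qed

\begin{thebibliography}{99}

\bibitem{A} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. II. Generalized Kontsevich matrix model}, arXiv:2009.10961.

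\bibitem{BK} M.~Bertola and D.~Korotkin, \emph{Hodge and Prym tau functions, Strebel differentials and combinatorial model of $\mathcal M_{g,n}$}, Comm.\ Math.\ Phys.\ \textbf{378} (2020).

\bibitem{Br} F.~Brown, \emph{Invariant differential forms on complexes of graphs and Feynman integrals}, SIGMA \textbf{17} (2021), 103.

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, and A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent.\ Math.\ \textbf{146} (2001), 297--327.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov-Witten theory}, Invent.\ Math.\ \textbf{139} (2000), 173--199.

\bibitem{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math.\ 352, Springer, 1973.

\bibitem{GP} M.~Goresky and W.~Pardon, \emph{Chern classes of automorphic vector bundles}, Invent.\ Math.\ \textbf{147} (2002), 561--612.

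\bibitem{I} K.~Igusa, \emph{Combinatorial Miller-Morita-Mumford classes and Witten cycles}, Algebr.\ Geom.\ Topol.\ \textbf{4} (2004), 473--520.

\bibitem{K} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm.\ Math.\ Phys.\ \textbf{147} (1992), 1--23.

\bibitem{Lo} E.~Looijenga, \emph{Cellular decompositions of compactified moduli spaces of pointed curves}, in \emph{The moduli space of curves}, Birkh\"auser, 1995, 369--400.

\bibitem{Ma} H.~Masur, \emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math.\ J.\ \textbf{43} (1976), 623--635.

\bibitem{Mo} G.~Mondello, \emph{Combinatorial classes on $\overline{\mathcal M}_{g,n}$ are tautological}, Int.\ Math.\ Res.\ Not.\ (2004), 2329--2390.

\bibitem{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in \emph{Arithmetic and Geometry II}, Birkh\"auser, 1983, 271--328.

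\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov-Witten theory, Hurwitz numbers, and Matrix models, I}, arXiv:math/0101147.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent.\ Math.\ \textbf{22} (1973), 211--319.

\bibitem{St} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp.\ Math.\ \textbf{338} (2003), 357--390.

\bibitem{W} S.~Wolpert, \emph{Geometry of the Weil-Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry \textbf{8} (2003), 357--393.

\end{thebibliography}
\end{document}
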